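\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mr}{\mathfrak r}
\newcommand{\mh}{\mathfrak h}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\rG}{\mathrm G}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lm}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{remark}[teo]{Remark}

\begin{document}

\title[A trace formula for $\rG_2$-instantons]{A trace formula for $\rG_2$-instantons on $2$-step nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

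\begin{abstract}
We give a short proof of the classification, due to Clarke, del Barco and Moreno, of the left-invariant coclosed $\rG_2$-structures on $2$-step nilpotent Lie groups whose characteristic connection is a $\rG_2$-instanton. We write the connection in terms of the curl operator on left-invariant vector fields, and show that one trace of the instanton equation is a sum of squares in the eigenvalues of this operator. Its vanishing reduces the classification to elementary facts about $\su(2)$ and $\su(3)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Instantons in dimension seven belong to the programme of higher dimensional gauge theory of Donaldson and Thomas \cite{DT}. A $\rG_2$-structure on a $7$-manifold is a $3$-form which at each point reads
\begin{equation}\label{eq:phi}
\varphi=e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245}
\end{equation}
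in some basis, called \emph{adapted}. It determines a metric and an orientation, for which adapted bases are orthonormal and positive, and hence a $4$-form $\psi=\star\varphi$. A connection with curvature $R$ is a \emph{$\rG_2$-instanton} if $R\wedge\psi=0$.

If $\varphi$ is \emph{coclosed}, that is $\dd\psi=0$, then exactly one metric connection $\nabla$ has totally skew-symmetric torsion $T$ and satisfies $\nabla\varphi=0$ \cite[Theorems 4.7 and 4.8]{FI}. It is called the \emph{characteristic connection}. Clarke, del Barco and Moreno determined when it is an instanton on a (non-abelian) $2$-step nilpotent Lie group. Our purpose is to give a simpler proof of their theorem.

\begin{teo}[{\cite[Theorem 1.1]{CdBM}}]\label{teo:main}
Let $\varphi$ be a left-invariant $\rG_2$-structure on a simply connected $2$-step nilpotent Lie group $G$ with Lie algebra $\mg$. Then $\varphi$ is coclosed and its characteristic connection is a $\rG_2$-instanton if and only if $\mg$ has an adapted basis in which one of the following holds:
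\begin{enumerate}
\item $e^1,\ldots,e^6$ are closed and $\dd e^7=a(e^{12}-e^{56})+b(e^{34}-e^{56})$, with $(a,b)\neq(0,0)$;
\item $e^1,\ldots,e^4$ are closed and $\dd e^5=\nu(e^{13}-e^{24})$, $\dd e^6=\nu(-e^{14}-e^{23})$, $\dd e^7=\nu(e^{12}+e^{34})$, with $\nu\neq0$;
\item $e^1,\ldots,e^4$ are closed and $\dd e^5=-2\nu e^{24}$, $\dd e^6=-2\nu e^{23}$, $\dd e^7=2\nu e^{34}$, with $\nu\neq0$.
\end{enumerate}
\end{teo}

The instantons in (1) are due to Fern\'andez, Ivanov, Ugarte and Villacampa \cite{FIUV}, the structures in (2) were studied by Agricola, Ferreira and Storm \cite{AFS}, and the instantons in (3) were found in \cite{CdBM}. For their role in the heterotic $\rG_2$-system, see \cite{dBFM}. We also recover the following consequence.

\begin{teo}[{\cite[Theorem 1.2]{CdBM}}]\label{teo:nr}
If the equivalent conditions of Theorem \ref{teo:main} hold, then $T$ and the Riemann curvature tensor are $\nabla$-parallel. Hence $G$ is naturally reductive, with canonical connection $\nabla$.
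\end{teo}

Ivanov, Petkov and Ugarte have since shown that the instanton condition implies $\nabla T=0$ for every coclosed $\rG_2$-structure \cite{IPU}, and structures with $\nabla T=0$ were studied by Friedrich \cite{Fr}. We use neither work.

The only previous proof of Theorem \ref{teo:main} that we know of is the original one. It distinguishes three situations: the commutator $\mg'$ is a line, or a non-calibrated $3$-plane, or lies in a central calibrated $3$-plane. Each has its own normal form, its own computation of curvature components and its own polynomial system. Those computations also show that the connections with torsion $\lambda T$, $\lambda\ne1$, are never instantons. This is a separate result, which we do not discuss.

Here the three computations are replaced by a single trace, which needs no normal form for the bracket. Let $S$ be the curl operator on left-invariant vector fields. The characteristic connection is $\nabla_x=\dd x^\flat+x\lrcorner H$, where the $3$-form $H$ depends only on $S$ and $\varphi$. The trace in question turns out to be a sum of squares in the eigenvalues of $S$, and its vanishing forces $\nabla_x=0$ for all $x\perp\mg'$. What is then left of the instanton equation is a commutation relation in $\su(2)$.

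Several ingredients come from earlier work. When $\mg'$ is calibrated, $S|_{\mg'}$ is, up to a factor, the symmetric matrix used in \cite{dBMR,CdBM}. The passage from symmetric endomorphisms to $3$-forms is the standard one \cite{Bry}. Lemma \ref{lm:C} extends an observation of del Barco, Moroianu and Raffero \cite{dBMR}. The use of a homomorphism of $\su(2)$ to separate (2) from (3), and of derivations to prove Theorem \ref{teo:nr}, is taken from \cite{CdBM}. No result of \cite{CdBM} or \cite{dBMR} is assumed.

Section \ref{sec:prelim} sets the conventions and derives the formula for $\nabla$. Section \ref{sec:inst} proves the trace formula and solves the instanton equation. Section \ref{sec:class} lists the examples and deduces the two theorems.

\section{\texorpdfstring{$\rG_2$}{G2}-Structures on 2-Step Nilpotent Lie Algebras}\label{sec:prelim}

\subsection{Preliminaries on the Cross Product}

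The facts in this subsection are standard; see \cite{Bry,HL}. Consider $\R^7$ with the form \eqref{eq:phi}. We identify a $2$-form $\alpha$ with the skew-symmetric endomorphism $A$ given by $\la Ax,y\ra=\alpha(x,y)$. The inner product for which the $e^{ij}$, $i<j$, are orthonormal is then $\la A,B\ra=-\frac12\tr(AB)$. Unless a range is given, sums over $i$ run over an orthonormal basis $\{e_i\}$.

The cross product is defined by $\la x\times y,v\ra=\varphi(x,y,v)$. We put $J_x=x\lrcorner\varphi$, so that $J_xy=x\times y$, and we have
\begin{equation}\label{eq:J2}
J_x^2v=\la x,v\ra x-|x|^2v.
\end{equation}
Polarizing in $x$ gives, for every endomorphism $M$,
\begin{equation}\label{eq:cliff}
\tr\big(M(J_xJ_y+J_yJ_x)\big)=\la Mx,y\ra+\la My,x\ra-2\la x,y\ra\tr M.
\end{equation}
In particular $\tr(J_xJ_y)=-6\la x,y\ra$. Since $\psi=\star\varphi$, every $2$-form $\alpha$ satisfies
\begin{equation}\label{eq:wedge}
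\alpha\wedge x^\flat\wedge\psi=\la\alpha,J_x\ra\vol .
\end{equation}
The Lie algebra of the stabilizer $\rG_2$ of $\varphi$ is
\begin{equation}\label{eq:g2}
\mg_2=\{\alpha:\alpha\wedge\psi=0\}=\{\alpha:\la\alpha,J_x\ra=0\text{ for all }x\}.
\end{equation}

The group $\rG_2$ is transitive on orthonormal pairs, so any two orthonormal vectors are the vectors $e_5,e_6$ of an adapted basis, in which $e_7=e_5\times e_6$. The stabilizer of $e_7$ is $\SU(3)$. Every element of its Lie algebra is $\SU(3)$-conjugate to a diagonal one,
\begin{equation}\label{eq:torus}
a(e^{12}-e^{56})+b(e^{34}-e^{56}).
\end{equation}

We can write $\varphi=e^{567}+\sum_{k=5}^7\sigma_k\wedge e^k$, where
\[
\sigma_5=e^{13}-e^{24},\qquad\sigma_6=-e^{14}-e^{23},\qquad\sigma_7=e^{12}+e^{34}
\]
span the self-dual forms on $\spn\{e_1,\ldots,e_4\}$. Let $\bar\sigma_k$ be the image of $\sigma_k$ under the reflection $e_1\mapsto-e_1$. The $\bar\sigma_k$ span the space $\Lambda^2_-$ of anti-self-dual forms, which commute with the self-dual ones. For cyclic permutations $(k,l,m)$ of $(5,6,7)$,
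\begin{equation}\label{eq:sigma}
[\sigma_k,\sigma_l]=-2\sigma_m,\qquad[\bar\sigma_k,\bar\sigma_l]=-2\bar\sigma_m .
\end{equation}
The subgroup of $\rG_2$ fixing $e_5$ and $e_6$ is $\SU(2)$, with Lie algebra $\Lambda^2_-\simeq\su(2)$.

\subsection{The Curl Operator and the Characteristic Connection}

From now on $\mg$ is a $7$-dimensional $2$-step nilpotent Lie algebra with a $\rG_2$-structure $\varphi$, and left-invariant tensors on $G$ are viewed as tensors on $\mg$. Thus $\mg'=[\mg,\mg]$ is non-zero and central. Put $\mr=(\mg')^\perp$ and $n=\dim\mg'$. The bracket maps $\Lambda^2\mr$ onto $\mg'$, so $n\le\binom{7-n}{2}$ and therefore $n\leq3$.

For $x\in\mg$ let $D_x=\dd x^\flat$, that is,
\[
\la D_xy,v\ra=-\la x,[y,v]\ra .
\]
Up to sign, this is the map $j$ of \cite{Eb}. Every $D_x$ vanishes on $\mg'$, and $D_x=0$ if and only if $x\in\mr$. Define $S:\mg\to\mg$ by
\begin{equation}\label{eq:S}
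\la Sx,y\ra=\la J_x,D_y\ra,\qquad\text{or equivalently}\qquad Sx=-\frac12\sum_i[e_i,x\times e_i].
\end{equation}
Its image lies in $\mg'$. By \eqref{eq:wedge}, its transpose is the curl $y\mapsto\star(\dd y^\flat\wedge\psi)$ (see \cite{Kar}).

\begin{lm}\label{lm:sym}
The structure $\varphi$ is coclosed if and only if $S$ is symmetric.
\end{lm}

\begin{proof}
As $\mg$ is unimodular, every $6$-form on $\mg$ is closed. Expanding $\dd(x^\flat\wedge y^\flat\wedge\psi)=0$ and using \eqref{eq:wedge}, we get
$x^\flat\wedge y^\flat\wedge\dd\psi=(\la Sx,y\ra-\la Sy,x\ra)\vol$ for all $x,y\in\mg$.
\end{proof}

Suppose that $\varphi$ is coclosed. Put $t=\tr S$ and define a $3$-form by
\[
H(x,y,v)=\tfrac t6\,\varphi(x,y,v)-\tfrac12\big(\varphi(Sx,y,v)+\varphi(x,Sy,v)+\varphi(x,y,Sv)\big).
\]
Its contractions $H_x=x\lrcorner H$ are
\begin{equation}\label{eq:H}
H_x=\tfrac t6J_x-\tfrac12(J_{Sx}+J_xS+SJ_x).
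\end{equation}

\begin{lm}\label{lm:conn}
For all $x,y\in\mg$ we have $\tr(H_xJ_y)=2\la Sx,y\ra$. On left-invariant vector fields, the characteristic connection is $\nabla_x=D_x+H_x$.
\end{lm}

\begin{proof}
By \eqref{eq:H}, and by \eqref{eq:cliff} with $M=S$,
\[
\tr(H_xJ_y)=-t\la x,y\ra+3\la Sx,y\ra-\big(\la Sx,y\ra-t\la x,y\ra\big)=2\la Sx,y\ra .
\]
Since $\tr(D_xJ_y)=-2\la Sx,y\ra$, we get $D_x+H_x\in\mg_2$ from \eqref{eq:g2}. So $x\mapsto D_x+H_x$ defines a left-invariant metric connection for which $\varphi$ is parallel. Its torsion is
\[
2H(x,y,v)-\la[x,y],v\ra-\la[y,v],x\ra-\la[v,x],y\ra,
\]
which is totally skew-symmetric. By uniqueness, this connection is $\nabla$.
\end{proof}

The curvature of $\nabla$ is $R_{x,y}=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$. Contracting its $2$-form part with $J_x$ gives the endomorphism
\begin{equation}\label{eq:E}
E_x:=\sum_{i<j}\varphi(x,e_i,e_j)R_{e_i,e_j}=\sum_i\nabla_{e_i}\nabla_{x\times e_i}+\nabla_{Sx}.
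\end{equation}
By \eqref{eq:wedge}, \emph{$\nabla$ is a $\rG_2$-instanton if and only if $E_x=0$ for all $x\in\mg$.}

\section{The Instanton Condition}\label{sec:inst}

\subsection{A Necessary Condition}

In this subsection $\varphi$ is coclosed. Then $S$ is symmetric with image in $\mg'$, so it vanishes on $\mr$, and $\mg'$ has an orthonormal basis $z_1,\ldots,z_n$ with $Sz_k=s_kz_k$. When $n=3$ we put
\[
\rho=1-\varphi(z_1,z_2,z_3)^2\in[0,1].
\]
Thus $\rho=0$ exactly when $z_3=\pm z_1\times z_2$, that is, when $\varphi$ calibrates $\mg'$.

We need one auxiliary endomorphism, $C=\sum_iJ_{e_i}D_{e_i}$. It vanishes on $\mg'$, and $\tr C=-2t$ by \eqref{eq:S}.

\begin{lm}\label{lm:C}
We have $\sum_iJ_{e_i}\nabla_{e_i}=C+2S$. Moreover, let $w=z_k\times z_l$ with $k\neq l$. Then $\la Cw,w\ra=0$ if $n=2$, and $\la Cw,w\ra=-\rho s_m$ if $n=3$, where $\{k,l,m\}=\{1,2,3\}$.
\end{lm}

\begin{proof}
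The first claim follows from Lemma \ref{lm:conn}, because
\[
\sum_i\la J_{e_i}H_{e_i}x,y\ra=-\sum_i\la H_xe_i,J_ye_i\ra=\tr(H_xJ_y)=2\la Sx,y\ra .
\]
For the second, take an adapted basis with $(e_5,e_6,e_7)=(z_k,z_l,w)$. Then
\[
\la Cw,w\ra=\sum_i\la D_{e_i}w,w\times e_i\ra=-\sum_i\la[w,w\times e_i],e_i\ra .
\]
Since $e_5$ and $e_6$ are central, the terms with $i\geq5$ vanish. For the same reason, only the monomials $e^{127}$ and $e^{347}$ of $\varphi$ contribute to the sum in \eqref{eq:S} when $x=e_i$, $i\leq4$, and they give $Se_i=[w,w\times e_i]$. Hence
\[
\la Cw,w\ra=-\sum_{i=1}^4\la Se_i,e_i\ra=-\sum_{p=1}^ns_p|\pi z_p|^2,
\]
where $\pi$ is the orthogonal projection onto $\spn\{e_1,\ldots,e_4\}$. Now $\pi z_k=\pi z_l=0$, and if $n=3$ then $|\pi z_m|^2=1-\la z_m,w\ra^2=\rho$.
\end{proof}

The following formula is the main step of the proof.

\begin{pro}\label{pro:trace}
Let $q_k$ be the trace of the endomorphism $x\mapsto z_k\times E_xz_k$ of $\mg$. Then
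\[
q_k=\Big(s_k-\frac t3\Big)(s_k+t)+
\begin{cases}0&\text{if }n\leq2,\\ \rho\,s_ls_m&\text{if }n=3,\ \{k,l,m\}=\{1,2,3\}.\end{cases}
\]
\end{pro}

\begin{proof}
Write $z=z_k$, $s=s_k$, $J=J_z$, $Z=H_z$ and $h=\frac t6-\frac s2$, so that \eqref{eq:H} reads
\begin{equation}\label{eq:Z}
Z=hJ-\tfrac12(JS+SJ).
\end{equation}
As $z$ is central, $\nabla_yz=H_yz=-Zy$ for all $y$. Thus \eqref{eq:E} gives $E_xz=\sum_i\nabla_{e_i}ZJ_{e_i}x-ZSx$, and
\[
q_k=\sum_i\tr(\nabla_{e_i}ZJ_{e_i}J)-\tr(ZSJ).
\]
We exchange $J_{e_i}$ and $J$ by means of \eqref{eq:cliff}, with $M=\nabla_{e_i}Z$. Here $Mz=0$ and $\la Me_i,z\ra=-\la Ze_i,\nabla_{e_i}z\ra=|Ze_i|^2$, so
\[
\sum_i\tr(\nabla_{e_i}ZJ_{e_i}J)=-\tr\Big(ZJ\sum_iJ_{e_i}\nabla_{e_i}\Big)-\tr(Z^2)-2\tr(Z\nabla_z).
\]
Substituting $\sum_iJ_{e_i}\nabla_{e_i}=C+2S$ and $\nabla_z=D_z+Z$, we obtain
\begin{equation}\label{eq:three}
-q_k=\tr\big(Z(3Z+2JS+SJ)\big)+2\tr(ZD_z)+\tr(CZJ).
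\end{equation}
Each of the three terms is now read off from \eqref{eq:Z}.
\begin{itemize}
\item Transposition gives $\tr(ZJS)=\tr(ZSJ)$, so in the first term we may replace $2JS+SJ$ by $\frac32(JS+SJ)=3hJ-3Z$. That term is therefore $3h\tr(ZJ)=6hs$, by Lemma \ref{lm:conn}.
\item We have $D_zS=0$ and, by transposition, $SD_z=0$. So the second term is $2h\tr(JD_z)=-4hs$.
\item Since $C$ vanishes on $\mg'$, we have $CS=0$ and, by \eqref{eq:J2}, $CJ^2=-C$. So the third term is
\[
-h\tr C-\tfrac12\tr(JCJS)=2ht+\tfrac12\sum_{l\neq k}s_l\la CJz_l,Jz_l\ra .
\]
\end{itemize}
Altogether $q_k=-2h(s+t)-\frac12\sum_{l\neq k}s_l\la CJz_l,Jz_l\ra$. As $-2h=s-\frac t3$ and $Jz_l=z_k\times z_l$, Lemma \ref{lm:C} gives the result.
\end{proof}

Let $P$ denote the orthogonal projection onto $\mg'$.

\begin{cor}\label{cor:S}
If $\nabla$ is a $\rG_2$-instanton, then either $S=0$, or $S=2\nu P$ with $\nu\neq0$ and $\mg'=\spn\{e_5,e_6,e_7\}$ in some adapted basis.
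\end{cor}

\begin{proof}
All the $q_k$ vanish. If $n\le2$, their sum is
\[
0=\sum_ks_k^2+\frac{2-n}3\,t^2,
\]
so $S=0$. If $n=3$, put $\delta=\sum_k(s_k-\frac t3)^2=\sum_ks_k^2-\frac{t^2}3$. The sum is now
\begin{equation}\label{eq:sos}
0=\delta+\rho\,(s_1s_2+s_1s_3+s_2s_3)=\Big(1-\frac\rho2\Big)\delta+\frac\rho3\,t^2 .
\end{equation}
Since $0\le\rho\le1$, we get $\delta=0$ and $\rho t=0$. So $S=\frac t3P$. If $t\neq0$ then $\rho=0$, and we take an adapted basis with $(e_5,e_6)=(z_1,z_2)$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{CdBM}, the proof of Proposition 4.3, on non-calibrated commutators, ends with the equation $d_2d_3+d_2d_4+d_3d_4=d_2^2+d_3^2+d_4^2$ for three structure constants. This equation also has the solutions $d_2=d_3=d_4\neq0$, which are not considered there. They correspond to $\rho=1$ and $s_1=s_2=s_3\ne0$. The last term of \eqref{eq:sos} excludes them, so Theorem \ref{teo:main} is unaffected.
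\end{remark}

\subsection{Necessary and Sufficient Conditions}

It remains to solve $E=0$ in the two cases left by Corollary \ref{cor:S}.

\begin{pro}\label{pro:char}
A $\rG_2$-structure $\varphi$ on $\mg$ is coclosed and its characteristic connection is a $\rG_2$-instanton if and only if, in some adapted basis, one of the following holds:
\begin{enumerate}
\item[(A)] $\mg'=\R e_7$ and $\dd e^7\in\mg_2$;
\item[(B)] $\mg'=\spn\{e_5,e_6,e_7\}$ and $\dd e^k=\nu(\sigma_k+f(\bar\sigma_k))$ for $k=5,6,7$, where $\nu\neq0$ and $f:\Lambda^2_-\to\Lambda^2_-$ is a Lie algebra homomorphism.
\end{enumerate}
\end{pro}

\begin{proof}
We first restate the two alternatives of Corollary \ref{cor:S}. By \eqref{eq:g2} and \eqref{eq:S}, $S=0$ if and only if $D_x\in\mg_2$ for all $x$. If $\mg'=\spn\{e_5,e_6,e_7\}$, then each $D_y$ lies in $\Lambda^2\mr^*$, and the component of $J_{e_k}$ in $\Lambda^2\mr^*$ is $0$ for $k\le4$ and $\sigma_k$ for $k\ge5$. So in this case, for $\nu\ne0$, we have $S=2\nu P$ if and only if
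\begin{equation}\label{eq:beta}
D_{e_k}=\nu(\sigma_k+\beta_k)\quad\text{with }\beta_k\in\Lambda^2_-,\qquad k=5,6,7.
\end{equation}
Hence (A) implies the first alternative and (B) the second, and in both directions of the proof we may assume that one of the alternatives holds. Then $\varphi$ is coclosed by Lemma \ref{lm:sym}, and $H=0$ or $H=-2\nu e^{567}$, respectively. In either case $\nabla_u=0$ for $u\in\mr$, and \eqref{eq:E} becomes
\begin{equation}\label{eq:Ered}
E_x=\sum_{k<l}\la x,z_k\times z_l\ra[\nabla_{z_k},\nabla_{z_l}]+\nabla_{Sx}
\end{equation}
for any orthonormal basis $\{z_k\}$ of $\mg'$.

Suppose that $S=0$, so that $\nabla_x=D_x\in\mg_2$. If $n=1$, which is case (A), then $E=0$. If $n\geq2$, the vectors $z_k\times z_l$, $k<l$, are orthonormal by \eqref{eq:J2}, because any two of them share a factor. So $E_{z_1\times z_2}=[D_{z_1},D_{z_2}]$. Now $D_{z_1}$ and $D_{z_2}$ are linearly independent, and they lie in the subalgebra $\su(2)\subset\mg_2$ that annihilates $z_1$ and $z_2$. Hence they do not commute, and $E\neq0$.

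Suppose now that \eqref{eq:beta} holds. Since $\mg'$ is closed under the cross product, \eqref{eq:Ered} gives $E_x=0$ for $x\in\mr$. Let $(k,l,m)$ be a cyclic permutation of $(5,6,7)$. Then $\nabla_{e_k}=D_{e_k}-2\nu e^{lm}$, where the first summand acts on $\mr$ and the second on $\mg'$. From $[e^{lm},e^{mk}]=e^{kl}$ and \eqref{eq:sigma} we get
\begin{equation}\label{eq:EB}
E_{e_m}=[\nabla_{e_k},\nabla_{e_l}]+2\nu\nabla_{e_m}=[D_{e_k},D_{e_l}]+2\nu D_{e_m}=\nu^2\big([\beta_k,\beta_l]+2\beta_m\big).
\end{equation}
By \eqref{eq:sigma} again, $E=0$ if and only if the linear map $f:\bar\sigma_k\mapsto\beta_k$ is a homomorphism. This is case (B).
\end{proof}

\section{Examples and Classification}\label{sec:class}

We first locate the three families of Theorem \ref{teo:main} within Proposition \ref{pro:char}, and then check that they exhaust it.

\begin{ex}\label{ex:A}
In family (1), $\mg'=\R e_7$ and $\dd e^7$ is the element \eqref{eq:torus} of $\su(3)\subset\mg_2$, so (A) holds. At most one of $a$, $b$, $a+b$ is zero. Thus $\mg$ is $\mh_7$ or $\R^2\oplus\mh_5$, where $\mh_d$ is the Heisenberg algebra of dimension $d$.
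\end{ex}

\begin{ex}\label{ex:B}
In family (2), $\dd e^k=\nu\sigma_k$, so (B) holds with $f=0$. Here $\mg$ is the quaternionic Heisenberg algebra. In family (3), condition (B) holds with $f=\mathrm{Id}$, because
\[
\sigma_5+\bar\sigma_5=-2e^{24},\qquad\sigma_6+\bar\sigma_6=-2e^{23},\qquad\sigma_7+\bar\sigma_7=2e^{34}.
\]
Here $\mg$ is the sum of $\R$ and the free $2$-step nilpotent Lie algebra on three generators.
\end{ex}

\begin{proof}[Proof of Theorem \ref{teo:main}]
By Proposition \ref{pro:char} and the examples, the structures (1)--(3) are coclosed and their characteristic connections are instantons. For the converse we may assume (A) or (B).

In case (A), $\dd e^7$ is a non-zero element of $\mg_2$ that annihilates $e_7$, so it lies in $\su(3)$. Changing the adapted basis by an element of $\SU(3)$ brings it to the form \eqref{eq:torus}. This is (1).

In case (B), $f$ is zero or an automorphism, since $\Lambda^2_-\simeq\su(2)$ is simple. If $f=0$ we have (2). Otherwise, as every automorphism of $\su(2)$ is inner, $f$ is conjugation by an element $\gamma$ of the subgroup $\SU(2)\subset\rG_2$ fixing $e_5,e_6,e_7$. Passing to the adapted basis $\{\gamma e_i\}$ leaves $\sigma_k$ unchanged and replaces $\bar\sigma_k$ by $f(\bar\sigma_k)$. In the new basis $\dd e^k=\nu(\sigma_k+\bar\sigma_k)$, which is (3).
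\end{proof}

Recall that a complete simply connected Riemannian manifold is naturally reductive, with canonical connection $\nabla$, if $\nabla$ is a metric connection with totally skew-symmetric torsion for which both the torsion and the Riemann curvature tensor are parallel \cite{TV}.

\begin{proof}[Proof of Theorem \ref{teo:nr}]
A skew-symmetric endomorphism $A$ of $\mg$ is a derivation if and only if $[A,D_y]=D_{Ay}$ for all $y$. Take $A=\nabla_x$. By the proof of Proposition \ref{pro:char}, $A$ preserves $\mr$ and is zero for $x\in\mr$, so both sides vanish if $x$ or $y$ lies in $\mr$. For $x,y\in\mg'$ the condition reads $[D_x,D_y]=D_{H_xy}$. This is trivial in case (A), and in case (B) it is the vanishing of \eqref{eq:EB}.

So each $\nabla_x$ is a derivation of $\mg$ lying in $\mg_2$. It generates automorphisms of $(\mg,\varphi)$, and therefore annihilates $T$ and the Riemann curvature tensor. The covariant derivative along $x$ of a left-invariant tensor is the action of $\nabla_x$ on it, so both tensors are parallel.
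\end{proof}

\end{document}
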